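\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts}
\title{Lagrangian Matroids of Maps\\ and the Parallelogram Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\qed}{\ \hspace*{\fill} $\diamond$ \vskip 5pt}
\newenvironment{proof}[1][Proof]{\paragraph{#1}}{\qed}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of a theorem of Booth, Borovik and Gelfand
\cite{bbg}: the bases of a map on an orientable surface form an orthogonal
Lagrangian matroid which is representable over $\Q$. The matroid itself
was found by Bouchet \cite{bou:map}.

A map with $n$ edges and its dual together cut the surface into $2n$
regions. We write a number in each region so that, wherever an edge
crosses its coedge, the two pairs of opposite numbers have the same sum.
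The jumps of these numbers across the edges and coedges form the required
Lagrangian subspace. Its dimension is found by counting equations, and its
isotropy is a sum in which every term occurs once with each sign.
Sections~\ref{sec:jumps} and~\ref{sec:proof} contain the whole proof.
They use no homology, no induction and no result of matroid theory.

The proof in \cite{bbg}, also presented in \cite[Section~4.3]{book},
constructs the subspace from the homology of the punctured surface. It
establishes isotropy by contracting edges until one vertex and one face
remain, and obtains the matroid axioms from a theorem of Vince and White
\cite{orth}. A cohomological proof of isotropy, due to Stone, is reported
in \cite{bbg} to be of comparable length; see also \cite{bbgs}. Another
route goes through Euler tours of the medial graph and Bouchet's
unimodular signing of circle graphs \cite{bou:uni}. It is followed, for
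example, in \cite{whistler}. Traldi \cite{traldi} derives such signed
matrices from the cycles of a $4$-regular graph, with the help of the
circuit-nullity formula modulo~$2$.

The closest earlier work is that of Baker, Ding and Kim
\cite[Theorem~2.26]{bdk}. They sign each circuit of Bouchet's matroid as
the boundary of a piece of the surface, work with intersection indices,
and pass from signed circuits to a matrix by the theory of \cite{jk}.
Their signed circuits are, up to conventions, the jumps of our functions
with values $0$ and $1$. The rule we impose at a crossing is also
familiar. Alexander's numbering of the regions of a link diagram
\cite{alex} obeys it, and it underlies the one-forms on parallelograms in
discrete complex analysis \cite{bg}. What appears to be new is to work
with the space of all solutions, and to read off both its dimension and
its isotropy from the single identity (\ref{eq:cancel}).

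The last two sections are not needed for the main theorem. They show that
our subspace is the one in \cite{bbg}, and that the same argument yields
unimodularity and the non-orientable case.

\section{Maps and their Lagrangian matroids}

\subsection{Maps on closed surfaces}

Let $S$ be a closed connected surface, oriented except in
Section~\ref{sec:nonor}. A {\em map} $\M=(G,S)$ is a finite graph
$G\subset S$ whose {\em faces}, the components of $S\setminus G$, are open
discs. Loops and multiple edges are allowed. Let
$E=\{e_1,\ldots,e_n\}$, $n\ge 1$, be the set of edges. The dual graph
$G^*$ has a {\em covertex} in each face, and a {\em coedge} $e_i^*$ which
crosses $e_i$ at one point $m_i$. This point divides $e_i$ into two
half-edges and $e_i^*$ into two half-coedges.

Put $J=E\cup E^*$ and $e^{**}=e$. A set $F\subset J$ is {\em admissible}
if $F\cap F^*=\emptyset$. It is {\em independent} if it is admissible and
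$S\setminus cl(F)$ is connected, where $cl(F)$ is the closure in $S$ of
the union of the members of $F$. A {\em basis} of $\M$ is a maximal
independent set. Bases exist because $\emptyset$ is independent.

\subsection{Orthogonal matroids}

A non-empty family $\B$ of admissible $n$-subsets of $J$ is a
{\em Lagrangian matroid} if it satisfies the {\bf Symmetric Exchange
Axiom}:
\begin{quote}
{\em whenever $A,B\in\B$ and $f\in A\triangle B$, some
$g\in A\triangle B$ has $A\triangle\{f,f^*,g,g^*\}\in\B$.}
\end{quote}
The matroid is {\em orthogonal} if the numbers $|B\cap E^*|$, $B\in\B$,
all have the same parity. We shall prove the following statement, whose
last term is defined in the next subsection.

\begin{thm}[{\cite[Theorem~1]{bbg}}] \label{th:main}
For a map with $n$ edges on a closed connected orientable surface,
\begin{itemize}
\item every basis has $n$ elements, and
\item the bases form an orthogonal Lagrangian matroid, which is
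orthogonally representable over $\Q$.
\end{itemize}
\end{thm}

\subsection{Representations of Lagrangian matroids}

Let $\Q^J$ be the vector space with basis $J$, and write $\Q^F$ for the
span of $F\subset J$. The symmetric bilinear form
$$
\langle u,v\rangle=\sum_{f\in J}u_f\,v_{f^*}
$$
is non-degenerate. Hence a subspace on which it vanishes, an
{\em isotropic} subspace, has dimension at most $n$. Such a subspace is
{\em Lagrangian} if its dimension is $n$.

Write a basis of a Lagrangian subspace $L$ as the rows of an $n\times 2n$
matrix $C$, and let $C_B$ be the submatrix with columns $B$. We say that
$L$ is an {\em orthogonal representation} of the family of admissible
$n$-sets $B$ with $\det C_B\ne0$. This determinant is zero exactly when
some non-zero vector of $L$ vanishes on $B$. Since $J\setminus B=B^*$,
\begin{equation} \label{eq:minor}
\det C_B\neq 0 \quad\Longleftrightarrow\quad L\cap\Q^{B^*}=0 .
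\end{equation}

\section{Regions, Jumps and Representations} \label{sec:jumps}

Let $R$ be the set of components of $S\setminus(G\cup G^*)$, which we call
{\em regions}. Direct each edge arbitrarily, and direct its coedge so that
it crosses the edge from right to left. Near $m_i$ we may picture $e_i$
pointing east and $e_i^*$ pointing north. Let $a_i,b_i,c_i,d_i$ be the
regions to the south-east, north-east, north-west and south-west of $m_i$,
as in Figure~1. They need not be distinct.

\begin{figure}[h]
\centering
\unitlength 1mm
\begin{picture}(102,37)
\thicklines
\put(2,16){\vector(1,0){36}}
\put(20,0){\vector(0,1){32}}
\put(39,15){$e_i$}
\put(19,33){$e_i^*$}
\put(28,8){\makebox(0,0){$a_i$}}
\put(28,24){\makebox(0,0){$b_i$}}
\put(12,24){\makebox(0,0){$c_i$}}
\put(12,8){\makebox(0,0){$d_i$}}
\put(56,16){\vector(1,0){44}}
\put(78,0){\vector(0,1){32}}
\put(89,8){\makebox(0,0){$t$}}
\put(89,24){\makebox(0,0){$t+p$}}
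\put(67,24){\makebox(0,0){$t+p+q$}}
\put(67,8){\makebox(0,0){$t+q$}}
\end{picture}
\caption{The regions at a crossing, and the values of a balanced function.}
\end{figure}

Call a function $x:R\to\Q$ {\em balanced} if it obeys the
{\em parallelogram rule}
\begin{equation} \label{eq:rule}
x(a_i)-x(b_i)+x(c_i)-x(d_i)=0,\qquad i=1,\ldots,n.
\end{equation}
The rule says that the {\em jump} of $x$ across an edge or coedge, the
value on the left minus the value on the right, is the same on both of its
halves:
\begin{align*}
\delta_{e_i}x&=x(b_i)-x(a_i)=x(c_i)-x(d_i),\\
\delta_{e_i^*}x&=x(d_i)-x(a_i)=x(c_i)-x(b_i).
\end{align*}
Let $X$ be the space of balanced functions, and put
$$
\delta x=\sum_{f\in J}(\delta_f x)\,f^*,\qquad L=\delta(X)\subset\Q^J .
$$

\begin{lem} \label{lm:cut}
The kernel of $\delta$ consists of the constant functions. An admissible
set $F$ is independent if and only if $L\cap\Q^{F^*}=0$.
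\end{lem}

\begin{proof}
A locally constant function on $S\setminus cl(F)$ has one value on each
region, and so defines $x:R\to\Q$. This $x$ does not change across any
member of $J\setminus F$. As $F$ is admissible, one of $e_i,e_i^*$ is such
a member, and (\ref{eq:rule}) follows. Thus $x\in X$ and
$\delta x\in\Q^{F^*}$.

Conversely, let $x\in X$ and $\delta x\in\Q^{F^*}$. Every edge or coedge
reaching a point of $S\setminus cl(F)$ lies outside $F$ and so has zero
jump. Hence the regions around that point carry the same value, and $x$
extends uniquely to a locally constant function on $S\setminus cl(F)$.

So $S\setminus cl(F)$ is connected if and only if every $x\in X$ with
$\delta x\in\Q^{F^*}$ is constant. The case $F=\emptyset$ gives the first
assertion, and the second then follows.
\end{proof}

The only other fact we need is the following.

\begin{thm} \label{th:lag}
The subspace $L$ is Lagrangian.
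\end{thm}

We prove it in Section~\ref{sec:proof}, after showing how it gives the
main theorem. The last step below is the standard argument for
skew-symmetric matrices \cite{bou:rep}, included so that nothing has to be
quoted.

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\sc Cardinality.} Suppose that a basis $F$ contains neither $e$ nor
$e^*$. By maximality and Lemma~\ref{lm:cut}, $L$ contains non-zero vectors
$u\in\Q^{F^*\cup\{e\}}$ and $v\in\Q^{F^*\cup\{e^*\}}$. Neither lies in
$\Q^{F^*}$, since $F$ is independent. Then
$\langle u,v\rangle=u_e\,v_{e^*}\ne0$, contrary to isotropy. Hence the
bases are exactly the independent sets with $n$ elements.

\smallskip\noindent
{\sc Representation.} By Lemma~\ref{lm:cut} and (\ref{eq:minor}), these
are the admissible $n$-sets $B$ with $\det C_B\ne0$.

\smallskip\noindent
{\sc Parity and exchange.} Let $A$ and $B$ be bases. Choose $C$ so that
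$C_A$ is the identity matrix. Its rows are then
$$
u^f=f+\sum_{g\in A}K_{fg}\,g^*,\qquad f\in A,
$$
and $K$ is skew-symmetric because
$K_{fg}+K_{gf}=\langle u^f,u^g\rangle=0$. For $Y\subset A$, the minor of
$C$ on the columns $A\triangle(Y\cup Y^*)$ is $\pm\det K[Y]$, where $K[Y]$
is the principal submatrix on $Y$.

Take $Y=A\setminus B$, so that $A\triangle B=Y\cup Y^*$ and $K[Y]$ is
non-singular. Then $|Y|$ is even, and so $|A\cap E^*|$ and $|B\cap E^*|$
have the same parity. In the exchange axiom we may assume $f\in Y$,
replacing $f$ by $f^*$ if necessary. Row $f$ of $K[Y]$ has an entry
$K_{fg}\ne0$, and $g\neq f$. Then $\det K[\{f,g\}]=K_{fg}^2\ne0$, so
$A\triangle\{f,f^*,g,g^*\}$ is a basis.
\end{proof}

\section{Proof of Theorem~\ref{th:lag}} \label{sec:proof}

\begin{lem} \label{lm:once}
Each of the lists $a_1,c_1,\ldots,a_n,c_n$ and $b_1,d_1,\ldots,b_n,d_n$
contains every region exactly once.
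\end{lem}

\begin{proof}
Look along each half-coedge from its covertex. The half-coedges cut each
face into sectors, and these sectors are the regions. So every region is
on the right of exactly one half-coedge, and on the left of exactly one.
The two half-coedges arriving at $m_i$ have $a_i,c_i$ on their right and
$d_i,b_i$ on their left.
\end{proof}

Thus $|R|=2n$, and every function $z:R\to\Q$ satisfies
\begin{equation} \label{eq:cancel}
\sum_{i=1}^n\bigl(z(a_i)-z(b_i)+z(c_i)-z(d_i)\bigr)=0 .
\end{equation}

\paragraph{{\sc Dimension.}}
By (\ref{eq:cancel}), the $n$ equations (\ref{eq:rule}) add up to zero.
Hence $\dim X\ge 2n-(n-1)=n+1$. The kernel of $\delta$ is one-dimensional
by Lemma~\ref{lm:cut}, so $\dim L\ge n$.

\paragraph{{\sc Isotropy.}}
Let $x,y\in X$, and apply (\ref{eq:cancel}) to the product $z=xy$. On
$a_i,b_i,c_i,d_i$ the function $x$ has the values $t$, $t+p$, $t+p+q$,
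$t+q$, where $p=\delta_{e_i}x$ and $q=\delta_{e_i^*}x$. With primed
letters for $y$, the $i$-th summand is
$$
tt'-(t+p)(t'+p')+(t+p+q)(t'+p'+q')-(t+q)(t'+q')=pq'+qp'.
$$
So (\ref{eq:cancel}) says precisely that
$\langle\delta x,\delta y\rangle=0$.

\medskip
An isotropic subspace of dimension at least $n$ is Lagrangian. This proves
Theorem~\ref{th:lag}, and with it Theorem~\ref{th:main}. \qed

\section{Homology and unimodularity}

Let $V$ and $V^*$ be the sets of vertices and covertices, and let
$H=H_1(S\setminus(V\cup V^*);\Q)$. The representation in \cite{bbg} is the
image of $H$ under $\iota(h)=\sum_{f\in J}(h,f)f$, where $(h,f)$ is the
net number of times that $h$ crosses $f$ from left to right. The next
statement shows that we have also proved Theorems~5 and~6 of that paper.

\begin{thm}
We have $\iota(H)=L$.
\end{thm}

\begin{proof}
Each region has two corners at crossings. Join them by an arc inside the
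region. These arcs form the medial graph, a deformation retract of
$S\setminus(V\cup V^*)$. By Lemma~\ref{lm:once} we can direct them so that
they enter $m_i$ through $a_i,c_i$ and leave it through $b_i,d_i$. Now
(\ref{eq:rule}) says that $x$ is a $1$-cycle of this graph, so $H=X$. The
net flows from left to right are
$(x,e_i)=x(c_i)-x(b_i)=\delta_{e_i^*}x$ and
$(x,e_i^*)=x(b_i)-x(a_i)=\delta_{e_i}x$. Hence $\iota=\delta$.
\end{proof}

The stronger property obtained in \cite{bou:uni,bdk} also follows.

\begin{thm}
If $C_A$ is the identity matrix for one basis $A$, then $\det C_B=\pm1$
for every basis $B$.
\end{thm}

\begin{proof}
For $f\in A$ put $T=A\triangle\{f,f^*\}$. Since $K_{ff}=0$, the row $u^f$
lies in $\Q^{T^*}$, so $S\setminus cl(T)$ is disconnected. Let $x$ be the
indicator function of one component. By the proof of Lemma~\ref{lm:cut},
$\delta x$ is a non-zero vector of $L\cap\Q^{T^*}$. It vanishes on
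$A\setminus\{f\}$, so it is a multiple of $u^f$. Its coordinates are $0$
and $\pm1$, so $u^f=\pm\delta x$. Thus $C$ is an integer matrix. The same
applies to $C_B^{-1}C$, which is normalised at $B$, and whose columns $A$
form $C_B^{-1}$. So both $C_B$ and its inverse are integer matrices.
\end{proof}

\section{Non-orientable surfaces} \label{sec:nonor}

Over $\mathbb{F}_2$ the form $\langle\,,\,\rangle$ is symplectic, and
neither the parallelogram rule nor the jumps require an orientation. We
recover \cite[Theorem~10]{bbg}.

\begin{thm}
The bases of a map on any closed connected surface form a Lagrangian
matroid, represented by a Lagrangian subspace of the symplectic space
$\mathbb{F}_2^J$.
\end{thm}

\begin{proof}
Label the regions at each $m_i$ using any local orientation. Every region
occurs exactly twice among the $4n$ labels, so $|R|=2n$ and
(\ref{eq:cancel}) holds modulo~$2$. The proofs of Lemma~\ref{lm:cut} and
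Theorem~\ref{th:lag} now apply, as do the cardinality and representation
steps for Theorem~\ref{th:main}. In the exchange step $K$ is symmetric.
If $K_{ff}\neq0$, take $g=f$; otherwise choose $g$ as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alex} J.~W.~Alexander, Topological invariants of knots and links,
{\em Trans. Amer. Math. Soc.} 30 (1928), 275--306.

\bibitem{bdk} M.~Baker, C.~Ding and D.~Kim, The Jacobian of a regular
orthogonal matroid and torsor structures on spanning quasi-trees of ribbon
graphs, arXiv:2501.08796.

\bibitem{bg} A.~I.~Bobenko and F.~G\"unther, Discrete complex analysis on
planar quad-graphs, arXiv:1505.05673.

\bibitem{bbg} R.~F.~Booth, A.~V.~Borovik and I.~Gelfand, Lagrangian
matroids associated with maps on orientable surfaces, arXiv:math/0010236.

\bibitem{bbgs} R.~F.~Booth, A.~V.~Borovik, I.~M.~Gelfand and D.~A.~Stone,
Lagrangian matroids and cohomology, {\em Ann. Comb.} 4 (2000), 171--182.

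\bibitem{book} A.~V.~Borovik, I.~M.~Gelfand and N.~White, {\em Coxeter
Matroids}, Birkh\"auser, Boston, 2003.

\bibitem{bou:uni} A.~Bouchet, Unimodularity and circle graphs,
{\em Discrete Math.} 66 (1987), 203--208.

\bibitem{bou:rep} A.~Bouchet, Representability of $\Delta$-matroids, in
{\em Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52,
North-Holland, 1988, 167--182.

\bibitem{bou:map} A.~Bouchet, Maps and $\Delta$-matroids, {\em Discrete
Math.} 78 (1989), 59--71.

\bibitem{jk} T.~Jin and D.~Kim, Orthogonal matroids over tracts,
{\em Forum Math. Sigma} 13 (2025).

\bibitem{traldi} L.~Traldi, Circuit partitions and signed interlacement in
4-regular graphs, arXiv:1607.04233.

\bibitem{orth} A.~Vince and N.~White, Orthogonal matroids,
{\em J. Algebraic Combin.} 13 (2001), 295--315.

\bibitem{whistler} W.~Whistler, Counting spanning quasi-trees of ribbon
graphs: determinants and \#P-completeness, arXiv:2607.19713.

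\end{thebibliography}

\end{document}
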